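# Canonical Domains for Pure Risk

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the pure risk model of Dillenberger and Lu (2026), an agent sorts prizes into subjective domains and averages domain-specific certainty equivalents. Their identification and characterization theorems require finitely many prizes and a regularity condition. We remove both requirements. Every preference with a utility representation has a unique finest partition across which utility is an average, whether or not expected utility holds inside the domains. In the pure risk model, violations of independence on three prizes reveal this partition, and we list all representations of the preference. We then axiomatize the entire model. The symmetry axiom is redundant outside one configuration, and with three or more domains it amounts to at most one indifference.

# 1 Introduction

A measure of risk aversion is useful only if we know the range of decisions to which it applies. Dillenberger and Lu (2026), henceforth DL, make this range a feature of preferences. Their agent partitions the prizes into domains and has a separate attitude toward risk in each. He evaluates a lottery by computing a certainty equivalent conditional on each domain and averaging the results.

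DL show that the domains can be recovered from choice, and they give axioms for the model. Both theorems concern finite prize sets and *regular* representations. Regularity restricts piecewise linear risk attitudes, and so excludes some familiar behavior.

**Example 1** (Loss aversion in two domains)**.** A traveler may receive a rebate, pay the usual fare, or pay a surcharge. Call these prizes $x_+,x_0,x_-$. He may instead arrive early, on time, or late. Call these $y_+,y_0,y_-$. In each list the utilities are $1,0,-1$. He weights losses twice as heavily as gains when the risk concerns the fare, and three times as heavily when it concerns time. Thus

$$\tfrac23x_++\tfrac13x_-\sim x_0\sim y_0\sim\tfrac34y_++\tfrac14y_-.$$

He averages across the two domains. His preferences belong to the pure risk model, but we will see that they have no regular representation. Neither of DL's theorems identifies or represents them.

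DL leave identification in such cases open, and expect it to need a more involved procedure than their three-prize test. They also suggest allowing departures from expected utility within domains. We address both questions for an arbitrary set of prizes.

Theorem 1, in Section 2.2, places no restriction on behavior within domains. Among the partitions across which some utility function for the preference is a probability-weighted average, there is always a finest one. Moreover, a single utility function works for all of them. We call the cells of the finest partition the *canonical domains*.

Theorem 2, in Section 2.3, specializes to the pure risk model. Two prizes are *linked* if, among lotteries over these two and a third prize, mixing with either of the two can reverse a ranking. The canonical domains are the connected components of this relation. The theorem also lists every representation of the preference, regular or not. Proposition 1 shows that comparisons on three prizes determine the whole preference.

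Theorem 3, in Section 3, characterizes all pure risk preferences, as well as the larger model without expected utility in the domains. It also shows that DL's symmetry axiom follows from the other axioms except in one configuration. For instance, symmetry is redundant as soon as three domains each contain two non-indifferent prizes. Proposition 2 describes all of its failures when there are at least three domains.

# 2 Model

## 2.1 Representations

Let $X$ be any nonempty set of prizes. For $Y\subset X$, let $\Delta Y$ be the set of lotteries with finite support in $Y$, and let $Y^c=X\setminus Y$. The primitive is a relation $\succeq$ on $\Delta X$. We identify a prize with its degenerate lottery and write $p\alpha q$ for $\alpha p+(1-\alpha)q$. If $p(Y)>0$, then $p_Y$ is the conditional lottery on $Y$. Terms with zero probability are omitted from sums. Partitions may be infinite, and every partition counts as coarser than itself.

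**Definition 1.** A function $V:\Delta X\to\mathbb R$ is *additive over* a partition $\mathcal D$ if

$$V(p)=\sum_{D\in\mathcal D}p(D)\,V(p_D)\qquad\text{for all }p.$$

It *splits at* a nonempty proper subset $A$ if it is additive over $\{A,A^c\}$.

The restriction of an additive $V$ to each $\Delta D$ is arbitrary. DL's model requires it to be an expected utility certainty equivalent.

**Definition 2** (DL)**.** A *pure risk representation* $(\mathcal D,u,\phi)$ of $\succeq$ is a representation of the form

$$V(p)=\sum_{D\in\mathcal D}p(D)\,\phi_D^{-1}\Big(\sum_{x\in D}p_D(x)\,\phi_D(u(x))\Big),$$

where $u:X\to\mathbb R$ and each $\phi_D$ is continuous and strictly increasing on the convex hull $U_D$ of $u(D)$.

Equivalently, $V$ is additive over $\mathcal D$, and on each $\Delta D$ it becomes affine after a continuous, strictly increasing transformation defined on an interval. Given $\mathcal D$, the function $V$ determines $u$, and it determines each $\phi_D$ up to a positive affine transformation.

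A function on a real interval has a *kink* at an interior point $t$ if it is affine on no neighborhood of $t$. In this usage, a strictly convex function has a kink at every interior point. A function is *affine off $t$* if it is affine on the part of its interval weakly below $t$ and on the part weakly above $t$.

DL call a representation *irregular* if there are prizes $x,y$ in distinct domains such that the transformations of these two domains have no kinks outside $\{u(x),u(y)\}$. Otherwise it is *regular*. We do not assume regularity anywhere.

## 2.2 Canonical Domains

If one function is additive over two partitions, it is additive over their common refinement. The difficulty is that two partitions may be supported by different utility functions for the same preference. Our first result shows that one function can always serve for all partitions.

**Theorem 1.** *Suppose $\succeq$ has a utility representation. There are a partition $\mathcal D^*$ and a representation $V^*$, additive over $\mathcal D^*$, with the following properties.*

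(1) *The relation $\succeq$ has a representation additive over $\mathcal D$ iff $\mathcal D$ is coarser than $\mathcal D^*$.*

(2) *Let $\mathcal D$ be coarser than $\mathcal D^*$, with $|\mathcal D|\ge2$. The representations additive over $\mathcal D$ are exactly the functions $f\circ V^*$, where $f$ is strictly increasing and is either affine, or affine off a number $t$ such that $V^*\equiv t$ on $\Delta D^c$ for some $D\in\mathcal D$.*

*Proof.* See Appendix A. □

Part (1) makes $\mathcal D^*$ unique. Its cells are the *canonical domains*. They are all singletons exactly when $\succeq$ is an expected utility preference. No continuity assumption is needed.

To see the idea, suppose $V$ splits at $A$ and $W=f\circ V$ splits at $B$. Take two lotteries on opposite sides of both sets. Both functions are affine on the segment joining them, so $f$ is affine between their values. If only $B$ separates the two lotteries, we add a third from the other side of $A$. In the resulting triangle, mixing with either of two vertices preserves indifference. This leaves room for only one kink, at the value of the third lottery. If that value can be varied, the kink is ruled out. If it cannot, the kink can be removed by rescaling.

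**Hierarchies of domains.** Theorem 1 can be applied again inside each canonical domain, and so on. Suppose an agent is described by a nested sequence of partitions, with preferences on each cell additive over its subcells. Additivity passes to subsets of prizes. By induction, the $k$th canonical partition therefore refines the $k$th partition in any such description.

## 2.3 Identification

In the pure risk model, the canonical domains are revealed by small experiments. Let $T$ be a set of three prizes. We say that $x\in T$ *reverses in $T$* if there are $p,q\in\Delta T$ and $\alpha\in(0,1)$ such that

$$p\succeq q\qquad\text{and}\qquad p\alpha x\prec q\alpha x.$$

**Definition 3.** Distinct prizes $x$ and $y$ are *linked*, written $x\bowtie y$, if both reverse in $\{x,y,z\}$ for some third prize $z$.

Let $\mathcal D_{\bowtie}$ be the partition in which two distinct prizes share a cell iff a finite chain of links joins them. A prize with no links is *free*. A cell of $\mathcal D_{\bowtie}$ with more than one prize is a *core*.

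DL's relatedness test asks that certain violations of independence never occur, which is a condition on infinitely many comparisons. A link is established by four comparisons.

**Theorem 2.** *Suppose $\succeq$ has a pure risk representation.*

(1) *$\mathcal D^*=\mathcal D_{\bowtie}$, and $V^*$ is a pure risk representation $(\mathcal D^*,u,\phi)$.*

(2) *A partition is the set of domains of some pure risk representation iff each of its cells is one of the following:*

- (a) *a set of free prizes;*
- (b) *a core;*
- (c) *a core $K$ together with free prizes of a common utility $t$, where $\phi_K$ is affine off $t$.*

(3) *For such a partition with at least two cells, the pure risk representations are exactly the functions listed in Theorem 1(2).*

*Proof.* See Appendix B. □

The remaining case of a single domain arises only under expected utility, where just $\phi\circ u$ is identified.

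The reason links work is as follows. A prize cannot reverse in $T$ if all of $T$ lies in its domain, or if it is the only member of $T$ in its domain. Linked prizes therefore share a domain in every representation. The substance of part (1) is the converse: a canonical domain always contains enough links to be connected.

By part (2), a core is never divided and two cores are never merged. Only the placement of free prizes can vary. This gives an exact condition for uniqueness.

**Corollary 1.** *All pure risk representations of $\succeq$ have the same domains iff either there is no free prize, or there is exactly one free prize $x$ and no core $K$ has $\phi_K$ affine off $u(x)$.*

Part (3) removes the regularity and differentiability assumptions from DL's Proposition 3. The only obstruction to cardinal uniqueness is the one in their Example 5: all prizes outside one domain are indifferent, at an interior utility level.

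**Example 1 continued.** Let $T=\{x_+,x_-,y_+\}$. We have $x_+\sim y_+$, but

$$V(x_+\tfrac12x_-)=-\tfrac14<0=V(y_+\tfrac12x_-).$$

Also, $p=y_+\frac12x_-$ and $q=x_+\frac23x_-$ are indifferent, but

$$V(p\tfrac12x_+)=\tfrac14<\tfrac12=V(q\tfrac12x_+).$$

Hence $x_+\bowtie x_-$. By Lemma 4 in Appendix B, the only other link is $y_+\bowtie y_-$, so $x_0$ and $y_0$ are free. Each may join either core or stay outside both. If both stay outside, they may be together or apart. There are thus exactly ten possible partitions. Every representation is irregular, since all of its kinks are at the utility of $x_0$.

Three prizes are also enough to recover the rest of the model.

**Proposition 1.** *If two preferences with pure risk representations agree on $\Delta T$ whenever $|T|\le3$, they agree on $\Delta X$.*

*Proof.* See Appendix C. □

The number three cannot be lowered. On $\Delta\{x,y\}$, a pure risk preference is determined by the ranking of $x$ and $y$, whatever the domains are.

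# 3 Characterization

We state DL's axioms relative to an arbitrary partition $\mathcal D$. A lottery is *local* if its support lies in one cell. Lotteries $p$ and $r$ are *aligned* if $p_D=r_D$ for every cell $D$ to which both give positive probability. Mixtures of aligned lotteries are DL's pure inter-domain mixtures.

**Axiom 1.** *$\succeq$ is a weak order.*

**Axiom 2** (Solvability)**.** *If $p\succ r\succ q$, then $r\sim p\alpha q$ for some $\alpha\in(0,1)$.*

**Axiom 3** (Intra-Domain Independence)**.** *If $D\in\mathcal D$, $p,q,r\in\Delta D$ and $\alpha\in(0,1)$, then $p\succeq q$ iff $p\alpha r\succeq q\alpha r$.*

**Axiom 4** (Inter-Domain Independence)**.** *If $p$ and $q$ are each aligned with $r$ and $\alpha\in(0,1)$, then $p\succeq q$ iff $p\alpha r\succeq q\alpha r$.*

**Axiom 5** (Symmetry)**.** *Let $D\ne D'$ be cells, $p,q\in\Delta D$ and $p',q'\in\Delta D'$. If $p\sim p'$ and $q\sim q'$, then $p\alpha q'\sim p'\alpha q$ for all $\alpha\in[0,1]$.*

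DL write Axioms 3 and 4 as one-way implications. With solvability as the only continuity condition, the two-way form is needed. For example, on two prizes the utility $V(p)=\mathbf 1\{p(x)>0\}$ satisfies the one-way versions and the remaining axioms, but has no pure risk representation.

The next definition isolates the only situation in which Axiom 5 adds anything.

**Definition 4.** The partition $\mathcal D$ is *critical* if there are cells $D\neq D'$ and lotteries $p,q\in\Delta D$ and $p',q'\in\Delta D'$ such that

$$p\sim p'\succ q\sim q',$$

and the local lotteries in all other cells, if there are any, are mutually indifferent and lie strictly between $q$ and $p$.

In particular, a partition is not critical if three of its cells each contain two non-indifferent prizes.

**Theorem 3.**

(1) *The relation $\succeq$ has a pure risk representation iff it satisfies Axioms 1–5 for $\mathcal D=\mathcal D_{\bowtie}$.*

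(2) *For any partition that is not critical, Axioms 1, 2 and 4 imply Axiom 5.*

(3) *Let $|\mathcal D|\ge2$ and let Axioms 1 and 2 hold. Then $\succeq$ has a representation additive over $\mathcal D$ iff Axioms 4 and 5 hold.*

*Proof.* See Appendix D. □

There need not be a best or a worst prize, and utility may be unbounded. Part (3) also gives a behavioral test for the domains in Theorem 1. Under Axioms 1 and 2, two prizes lie in different canonical domains iff they are separated by a two-cell partition satisfying Axioms 4 and 5.

We outline the proof. Mixing two local lotteries from different cells produces a cardinal scale for the indifference classes between them. An additive representation exists once all these scales agree up to affine transformations. Axiom 4 gives agreement except when two scales use the same two cells in opposite order. Symmetry covers that case. So does a scale that involves a third cell, provided it spans the relevant interval. Two overlapping scales of this kind also suffice. Such scales are unavailable only when the partition is critical.

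Even then, a third cell leaves only one number undetermined. Fix cells $D\ne D'$, and let $V$ be additive over $\mathcal D$ and zero on the local lotteries of all other cells. Write

$$\xi(m)=m(D)V(m_D),\qquad\eta(m)=m(D')V(m_{D'}),$$

so that $V=\xi+\eta$. For $\theta>0$, let $\kappa_\theta(t)=t$ for $t\ge0$ and $\kappa_\theta(t)=\theta t$ for $t<0$. Define

$$V_\theta=\begin{cases}\kappa_\theta^{-1}(\theta\xi+\eta)&\text{if }\xi<0<\eta,\\[2pt] \xi+\eta&\text{otherwise.}\end{cases}$$

Thus $\theta$ is the weight on a loss in $D$ when it is set against a gain in $D'$.

**Proposition 2.**

(1) *The preference represented by $V_\theta$ satisfies Axiom 4.*

(2) *Suppose $|\mathcal D|\ge3$, Axioms 1, 2 and 4 hold, and $\mathcal D$ is critical with $D,D',p,q,p',q'$ as in Definition 4. Then $\succeq$ is represented by some $V_\theta$, and*

$$\text{Axiom 5}\iff\theta=1\iff p\tfrac12q'\sim p'\tfrac12q.$$

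*Proof.* See Appendix E. □

DL's Example 4 shows that symmetry can fail with two domains. Our last example shows that no lower bound on the number of domains can replace Definition 4.

**Example 2.** Let $\mathcal D$ consist of $D=\{x_+,x_-\}$, $D'=\{y_+,y_-\}$ and any number of singletons. Let $u(x_\pm)=u(y_\pm)=\pm1$, let $u=0$ elsewhere, and let $\phi_D=\phi_{D'}=\exp$. Let $V$ be the resulting pure risk utility, and let $\succeq$ be represented by $V_2$.

The function $V_2$ is continuous along segments and equals $V$ on local lotteries. With Proposition 2(1), this gives Axioms 1–4. Axiom 5 fails because $V_2(x_+\frac12y_-)=0$ and $V_2(y_+\frac12x_-)=-\frac14$.

Moreover, $\mathcal D_{\bowtie}=\mathcal D$. By Axioms 3 and 4, a prize that reverses in $T$ shares its cell with exactly one other member of $T$, so no link joins different cells. On $\Delta\{x_+,x_-,y_-\}$ and $\Delta\{y_+,y_-,x_+\}$ we have $V_2=V$, so Lemma 4 gives $x_+\bowtie x_-$ and $y_+\bowtie y_-$. By Theorem 3, $\succeq$ has no pure risk representation.

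# 4 Related literature

The closest work is DL, to whom the model and the five axioms are due. So is the idea of reading domains from independence on three prizes and taking a transitive closure. Our Lemma 2 is a version of their Lemma 2 and uses their construction of successive parallel indifferent pairs. The rescalings with one kink appear in their Examples 3 and 5 and in the proof of their Proposition 3. We add the existence of canonical domains for arbitrary within-domain preferences, the link test, the full list of representations, the characterization without regularity or finiteness, and the analysis of when symmetry is redundant.

Theorem 1 is in the spirit of Gorman (1968), who derives the structure of a utility function from its overlapping separable sets. His sets are groups of coordinates in a product space, whereas ours are sets of prizes on which a lottery is conditioned. Ke and Zhang (2026) study risk over a given product of dimensions and show that the simplest tree representing a preference is unique. Our prizes have no product structure.

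Related questions arise in stochastic choice. Kovach and Tserenjigmid (2022) recover nests from the pattern of violations of independence of irrelevant alternatives. Sudano (2024) leaves choice within categories unrestricted and obtains a unique coarsest nontrivial partition.

Finally, the proof of Theorem 3 pieces together affine utilities defined on overlapping ranges. This technique is familiar from work on unions of mixture spaces, such as Karni and Safra (2000) and O'Callaghan (2011). The step specific to our setting is to determine which overlaps are already consistent under inter-domain independence.

# Appendix

## A Proof of Theorem 1

We begin with three lemmas.

**Lemma 1.**

(1) If $V$ is additive over $\mathcal D$, it is additive over every coarser partition. If $V$ splits at every member of a family of sets, it is additive over the partition they generate, in which two prizes share a cell iff no member separates them.

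(2) If $V$ splits at some set, its range is an interval.

(3) Suppose $V$ is additive over $\mathcal D$ and $V\equiv t$ on $\Delta D^c$ for some $D\in\mathcal D$. If $f$ is affine off $t$, then $f\circ V$ is additive over $\mathcal D$.

*Proof.* (1) Extend $V$ to finitely supported nonnegative measures by $V(\lambda p)=\lambda V(p)$ for $\lambda\geq0$. Additivity becomes $V(m)=\sum_DV(m|_D)$, where $m|_D$ is the restriction of $m$. Grouping terms gives the first claim. For the second, finitely many members of the family separate all the cells that meet the support of $m$. Split $m$ at each of them in turn.

(2) If $V$ splits at $A$, its range is the union of the segments joining a point $s\in V(\Delta A)$ to a point $t\in V(\Delta A^c)$. The segments for $(s,t)$ and $(s',t')$ both meet the segment for $(s,t')$. So the union is connected.

(3) We have $V(p)=p(D)V(p_D)+(1-p(D))t$, and $f$ is affine between $t$ and $V(p_D)$. □

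**Lemma 2.** Let $V$ be a real function on a triangle with vertices $a,b,c$. Suppose that, for all $p,q$ in the triangle and $\alpha\in[0,1]$:

- (i) $V(p\alpha a)=\alpha V(p)+(1-\alpha)V(a)$;
- (ii) $V(p)=V(q)$ implies $V(p\alpha b)=V(q\alpha b)$;
- (iii) $h(t):=V(tb+(1-t)c)$ is continuous and strictly monotone on $[0,1]$.

Then $h$ is affine on $\{h\ge V(a)\}$ and on $\{h\le V(a)\}$.

*Proof.* After changing the sign of $V$ and adding a constant, assume that $h$ is increasing and $V(c)=0$. Put $p_s=sa+(1-s)c$ and $q_t=tb+(1-t)c$. By (i), $V(p_s)=sV(a)$. A set with at most one point needs no argument.

Suppose $\{h\ge V(a)\}=[t_0,1]$ with $t_0<1$. By (i), $V$ is affine on the edge from $a$ to $b$, so some $p$ on this edge has $V(p)=h(t_0)$. By (ii),

$$h(\alpha t_0+1-\alpha)=V(q_{t_0}\alpha b)=V(p\alpha b)=\alpha h(t_0)+(1-\alpha)h(1).$$

Thus $h$ is affine on $[t_0,1]$.

Now suppose $\{h\le V(a)\}=[0,t_1]$ with $t_1>0$, so that $V(a)>0$. Let $s,t\in(0,1)$ satisfy $V(p_s)=V(q_t)$, and set

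$$\lambda=\frac{1-s}{1-st},\qquad\mu=\frac{1-t}{1-st},\qquad\rho=\lambda+\mu=1+\frac{(1-s)(1-t)}{1-st}>1.$$

Since $1-\lambda=\mu s$ and $1-\mu=\lambda t$,

$$p_s\lambda a=p_{\rho s},\qquad q_t\lambda a=p_s\mu b,\qquad q_t\mu b=q_{\rho t}.$$

Conditions (i) and (ii) give

$$V(p_{\rho s})=V(q_t\lambda a)=V(p_s\mu b)=V(q_{\rho t}).\tag{1}$$

Fix $t\in(0,t_1)$ and let $s=h(t)/V(a)\in(0,1)$. By continuity, there is a largest $k\in[1,1/\max\{s,t\}]$ with $ksV(a)=h(kt)$. By (1), we cannot have both $ks<1$ and $kt<1$. If $ks=1$, then $h(kt)=V(a)$. If $kt=1$, then $h(1)\le V(a)$. In either case $kt=t_1$. Hence $h(t)/t=h(kt)/(kt)=h(t_1)/t_1$, so $h$ is linear on $[0,t_1]$. □

**Lemma 3.** Suppose $V$ and $W$ represent $\succeq$, $V$ splits at $A$, and $W$ splits at $B$. Then $W=f\circ V$ for a continuous, strictly increasing $f$. If $f$ has a kink at $t$, then $V\equiv t$ on one of $\Delta A$, $\Delta A^c$, $\Delta B$, $\Delta B^c$.

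*Proof.* By Lemma 1(2), $f$ is an increasing bijection between intervals, so it is continuous. Let $t$ be interior to the range of $V$, and suppose $V$ is identically $t$ on none of the four sets. We show that $f$ is affine near $t$.

Call a lottery *basic* if it is supported in one cell of the partition generated by $A$ and $B$. Let $Y$ be any of $A,A^c,B,B^c$. Splitting at the other set shows that each lottery in $\Delta Y$ is ranked weakly between two basic lotteries in $\Delta Y$. So each $\Delta Y$ contains a basic lottery whose $V$-value is not $t$. It also follows that there are basic lotteries $p,q$ with $V(p)>t>V(q)$.

We may take $p$ and $q$ in different cells. Otherwise, choose a basic $r$ on the other side of $A$ with $V(r)\ne t$, and substitute it for whichever of $p,q$ is on its side of $t$.

If both $A$ and $B$ separate $p$ from $q$, then $V$ and $W$ are affine on the segment joining them. So $f$ is affine near $t$.

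Otherwise exactly one of the sets separates them. Interchanging $(V,A)$ with $(W,B)$ and taking complements if needed, assume that $p,q\in\Delta A$ and that $B$ separates them. Choose a basic $a\in\Delta A^c$ with $V(a)\ne t$. Write $\{p,q\}=\{b,c\}$, where $c$ is on the same side of $B$ as $a$.

Consider the triangle with vertices $a,b,c$. Condition (i) of Lemma 2 holds because $V$ splits at $A$. Because $W$ splits at $B$, it is affine along segments ending at $b$, which gives (ii). In particular, $f\circ h$ is affine and nonconstant, which gives (iii). Since $t\ne V(a)$ lies strictly between $h(0)$ and $h(1)$, Lemma 2 shows that $h$ is affine near $h^{-1}(t)$. So $f$ is affine near $t$. □

We now prove the theorem. Let $\mathcal S$ be the family of sets at which some representation splits. If $\mathcal S$ is empty, take $\mathcal D^*=\{X\}$ and any representation. Assume from now on that it is not empty.

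Call an indifference class a *pivot* of $A\in\mathcal S$ if it contains $\Delta A$ or $\Delta A^c$ and is neither the best nor the worst class. A set has at most one pivot. Indeed, if $\Delta A$ and $\Delta A^c$ each lie in one class, every lottery is ranked between these two classes.

In the setting of Lemma 3, $f$ can have kinks only at the pivots of $A$ and $B$. Lemma 1(3), applied to $V=f^{-1}\circ W$, gives the following implication:

$$\text{if $f$ has no kink except possibly at the pivot of $B$, then $V$ splits at $B$.}\tag{2}$$

We claim that either some member of $\mathcal S$ has no pivot, or all members have the same pivot. Suppose $A$ and $B$ have distinct pivots. Taking complements, assume that these contain $\Delta A$ and $\Delta B$, so that $A\cap B=\emptyset$. Take $V,W,f$ as in Lemma 3, and let $s$ be the value of $V$ on $\Delta A$. Let $\kappa$ be the function that is affine off $s$ and equals $f$ near $s$.

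By Lemma 1(3), $\kappa\circ V$ splits at $A$. Since $f\circ\kappa^{-1}$ has no kink at $\kappa(s)$, (2) shows that $\kappa\circ V$ also splits at $B$. It is therefore additive over the partition generated by $A$ and $B$. Some lottery is better than both pivots, and some lottery is worse than both. By additivity, $C=(A\cup B)^c$ supports a lottery of each kind. Thus $C\in\mathcal S$, and neither $\Delta C$ nor $\Delta C^c$ lies in one class. So $C$ has no pivot, which proves the claim.

Choose $A\in\mathcal S$ without a pivot if possible, and arbitrarily otherwise. Let $V^*$ be a representation that splits at $A$. By the claim and (2), $V^*$ splits at every $B\in\mathcal S$. Let $\mathcal D^*$ be the partition generated by $\mathcal S$. By Lemma 1(1), $V^*$ is additive over $\mathcal D^*$ and over all coarser partitions. Conversely, if a representation is additive over $\mathcal D\ne\{X\}$, then $\mathcal D\subset\mathcal S$, so $\mathcal D$ is coarser than $\mathcal D^*$. This proves part (1).

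For part (2), the listed functions are additive by Lemma 1(3). Conversely, let the representation $f\circ V^*$ be additive over $\mathcal D$, and suppose $f$ has a kink at $t$. Apply Lemma 3 with $A=B=D$ for each cell $D$. It shows that $t$ is the value of the pivot of every cell, and hence that $f$ is affine off $t$. Since $V^*$ is nonconstant, it is not identically $t$ on every $\Delta D$. So $V^*\equiv t$ on some $\Delta D^c$. □

## B Proof of Theorem 2

**Lemma 4.** Let $(\mathcal D,u,\phi)$ be a pure risk representation, and let $x,y,z$ be distinct. Both $x$ and $y$ reverse in $T=\{x,y,z\}$ iff $x$ and $y$ lie in a domain $D$ that excludes $z$, and the restriction of $\phi_D$ to the interval between $u(x)$ and $u(y)$ is not affine off $u(z)$.

*Proof.* If $T$ lies in one domain, no prize reverses. A prize that is the only member of $T$ in its domain does not reverse, since $V$ is affine along segments of $\Delta T$ ending at it. We may therefore assume $x,y\in D$ and $z\notin D$.

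If the restriction of $\phi_D$ is affine off $u(z)$, extend it to a strictly increasing $\kappa:\mathbb R\to\mathbb R$ with the same property. By Lemma 1(3), $\kappa\circ V$ on $\Delta T$ is additive over $\{\{x,y\},\{z\}\}$. It is affine on $\Delta\{x,y\}$, hence on $\Delta T$. So no prize reverses.

If the restriction is not affine off $u(z)$, then $u(x)\ne u(y)$. Suppose $x$ does not reverse. Then Lemma 2 applies with $(a,b,c)=(z,x,y)$ and

$$h(t)=\phi_D^{-1}\big(t\phi_D(u(x))+(1-t)\phi_D(u(y))\big).$$

It shows that the restriction is affine off $u(z)$, a contradiction. The same argument applies to $y$. □

**Part (1).** If $\succeq$ is an expected utility preference, then $\mathcal D^*$ consists of singletons, $V^*$ is affine, and there are no links. Assume it is not.

The given pure risk representation $V$ then has at least two domains. By Theorem 1, $V=f\circ V^*$ with $f$ continuous, and each canonical domain $K$ lies in one of the given domains $D$. The transformation $\phi_D\circ f$ makes $V^*$ affine on $\Delta K$. So $V^*$ is a pure risk representation, which we now denote by $(\mathcal D^*,u,\phi)$.

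By Lemma 4, links stay inside canonical domains. Fix $K\in\mathcal D^*$ with $|K|\ge2$, and note that $K\ne X$. We must show that $K$ is connected. Let

$$N=\{t:\ \phi_K\text{ has a kink at }t,\text{ and }u(z)\ne t\text{ for some }z\notin K\}.$$

By Lemma 4, two prizes in $K$ are linked whenever a point of $N$ lies strictly between their utilities.

We claim that $N\not\subset\{u(x)\}$ for every $x\in K$. Suppose instead that $N\subset\{u(x)\}$. If $\phi_K$ has no kink other than $u(x)$, let $\kappa$ be the identity. Otherwise it has exactly one other kink $t_0$, and every prize outside $K$ has utility $t_0$. In that case, let $\kappa$ be affine off $t_0$ and equal to $\phi_K$ near $t_0$.

In both cases $W=\kappa\circ V^*$ is additive over $\mathcal D^*$, by Lemma 1(3). On $\Delta K$ we have $W=g\circ w$, where $w=\phi_K\circ V^*$ is affine and $g=\kappa\circ\phi_K^{-1}$ is affine off $w(x)$. By Lemma 1(3), the restriction of $W$ to $\Delta K$ splits at $\{x\}$. Hence $W$ itself splits at $\{x\}$. This contradicts Theorem 1(1) and proves the claim.

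In particular, $N$ contains some $t$. As $t$ is interior to $U_K$, there are prizes in $K$ above $t$ and below $t$. Each of the former is linked to each of the latter, so all these prizes are connected. If $x\in K$ has $u(x)=t$, the claim provides another point $t'\in N$. Then $x$ is linked to a prize of $K$ on the far side of $t'$. So $K$ is connected.

**Part (2).** A partition with cells of types (a)–(c) is coarser than $\mathcal D^*$, so $V^*$ is additive over it. On a cell of type (a), $V^*$ is affine. On a core $K$, $\phi_K\circ V^*$ is affine.

Note that $V^*$ is not affine on $\Delta K$ for any core $K$, since it would then split at each singleton in $K$. For a cell $K\cup F$ of type (c), $t$ is therefore a kink of $\phi_K$, and $U_{K\cup F}=U_K$. By Lemma 1(3), $\phi_K\circ V^*$ on $\Delta(K\cup F)$ is additive over $\{K,F\}$. It is affine on $\Delta K$ and constant on $\Delta F$, so it is affine. Thus $V^*$ is a pure risk representation with the given partition.

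Conversely, let $D$ be a domain of some pure risk representation. It is a union of canonical domains, and we may assume that there are at least two of them. On $\Delta D$, the preference is expected utility. Apply Theorem 1 to this restricted preference. Its canonical representation $w$ is affine, and $V^*$ is additive over the cells of $\mathcal D^*$ in $D$. So $V^*=f\circ w$ on $\Delta D$, and there are two possibilities.

If $f$ is affine, then $V^*$ is affine on $\Delta D$. So $D$ contains no core and is of type (a).

Otherwise there are a cell $K\subset D$ of $\mathcal D^*$ and a number $s$ such that $w\equiv s$ on $\Delta(D\setminus K)$ and $f$ is affine off $s$. Then $V^*$ is constant on $\Delta(D\setminus K)$, so $D\setminus K$ consists of free prizes with utility $t=f(s)$. If $K$ is a singleton, $D$ is of type (a). If $K$ is a core, $\phi_K$ is a positive affine transformation of $f^{-1}$ on $U_K$, so $D$ is of type (c).

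**Part (3).** A pure risk representation is additive, so it appears in Theorem 1(2). Conversely, each function listed there is additive and is a continuous, strictly increasing transformation of $V^*$. Since $V^*$ is a pure risk representation with the given partition, so is that function. □

## C Proof of Proposition 1

The two preferences have the same links. By Theorem 2, they have pure risk representations $V$ and $V'$ with the same domains. Let $u$ be the prize utility of $V$.

For $t$ in the range of $V$, choose prizes with $u(y)\le t\le u(x)$ and a lottery $r\in\Delta\{x,y\}$ with $V(r)=t$. Set $f(t)=V'(r)$. To see that this is well defined, take another choice $(x',y',r')$, and pick $r''\in\Delta\{x,y'\}$ with $V(r'')=t$. Each of the indifferences $r\sim r''$ and $r''\sim r'$ involves at most three prizes, so $V'(r)=V'(r')$. The function $f$ is strictly increasing, since any two values of $V$ are attained on a common $\Delta\{x,y\}$.

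Let $p$ be supported in one domain, with best prize $x$ and worst prize $y$. Each prize $z$ in its support is indifferent to the same mixture $x\lambda_zy$ under both preferences. Both satisfy expected utility in this domain, so $p$ is indifferent to $x\lambda y$ under both, where $\lambda=\sum_zp(z)\lambda_z$. Hence $V'(p)=f(V(p))$.

For any other $p$, choose a best conditional $p_D$ and a worst conditional $p_{D'}$ with $D\ne D'$. Take $x\in D$ and $y\in D'$ with $u(x)\ge V(p_D)$ and $u(y)\le V(p_{D'})$. Both $V$ and $V'$ are affine on $\Delta\{x,y\}$, so $f$ is affine on $[u(y),u(x)]$. Summing over domains $E$,

$$V'(p)=\sum_Ep(E)f(V(p_E))=f(V(p)).\qquad\square$$

## D Proof of Theorem 3

We use the mixture space theorem (Fishburn 1970, Theorem 8.4). It states that a weak order on a convex set has an affine representation, unique up to positive affine transformations, if two conditions hold:

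- $p\succ q$ implies $p\alpha r\succ q\alpha r$ for all $r$ and all $\alpha\in(0,1)$;
- $p\succ r\succ q$ implies $p\alpha q\succ r\succ p\beta q$ for some $\alpha,\beta\in(0,1)$.

Solvability and the first condition imply the second. Indeed, if $r\sim m=p\gamma q$, then $p\frac12m\succ r\succ q\frac12m$.

Through Lemma 8, assume $|\mathcal D|\ge2$ and Axioms 1, 2 and 4. A *level* is an indifference class. We evaluate a function of levels at a lottery by taking its class, and we write $[q,p]$ for the interval of levels from $q$ to $p$.

For any lottery $m$, all members of the convex hull of its conditionals $m_D$ are aligned with one another. So $\succeq$ has an affine representation on this hull. In particular, $m$ is ranked between a best conditional $\overline m$ and a worst conditional $\underline m$.

A *scale* is a pair $(p,q)$ of local lotteries in different cells with $p\succ q$. Each level in $[q,p]$ contains $p\alpha q$ for exactly one $\alpha$. We identify the scale with the resulting increasing bijection $\chi_{pq}:[q,p]\to[0,1]$.

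Two intervals of levels *overlap* if they share more than one level. Two functions on intervals *agree* if, on the intersection of the intervals, one is a positive affine transformation of the other. This is automatic when the intervals do not overlap. The affine representation on the hull shows that

$$v(m)=\sum_Dm(D)\,v(m_D)\tag{3}$$

for any function $v$ of levels, provided that $\overline m\sim\underline m$ or that $v$ agrees with the scale $(\overline m,\underline m)$.

Overlapping scales $(p,q)$ and $(p',q')$ are *crossed* if $p$ and $q'$ lie in one cell and $p'$ and $q$ lie in another.

**Lemma 5.** Scales that are not crossed agree.

*Proof.* First consider $(p,q)$ and $(p',q)$ with $p\succeq p'$. Then $p'\sim p\lambda q$ for some $\lambda>0$. Both lotteries are aligned with $q$, so Axiom 4 gives $p'\alpha q\sim p(\alpha\lambda)q$. Hence $\chi_{pq}=\lambda\chi_{p'q}$ on $[q,p']$. In the same way, scales with a common upper lottery agree.

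Now let $(p,q)$ and $(p',q')$ overlap. If $p$ and $q'$ lie in different cells, then $(p,q')$ is a scale. Its interval contains the overlap, and it agrees with both scales by the first paragraph. So they agree with each other. If $p'$ and $q$ lie in different cells, use $(p',q)$ instead. □

**Lemma 6.** If Axiom 5 holds, or if $\mathcal D$ is not critical, then crossed scales agree.

*Proof.* Let $(p,q)$ and $(p',q')$ be crossed, with $p,q'\in\Delta D$ and $p',q\in\Delta D'$. By solvability, both cells contain lotteries at each level of the overlap. Choose $b,c\in\Delta D$ and $b',c'\in\Delta D'$, with $b\sim b'$ at its top and $c\sim c'$ at its bottom.

By Lemma 5, $(p,q)$ agrees with $(b,c')$, and $(p',q')$ agrees with $(b',c)$. Axiom 5 says that $\chi_{bc'}=\chi_{b'c}$. This settles the first case.

Suppose $\mathcal D$ is not critical. A scale with an endpoint in a third cell is crossed with neither of the given scales, so it agrees with both. If a local lottery $r$ in a third cell satisfies $r\succeq b$, the scale $(r,c)$ covers $[c,b]$, and we are done. If $r\preceq c$, use $(b,r)$.

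Otherwise, since $\mathcal D$ is not critical, there are local lotteries $r,r'$ outside $D\cup D'$ with $b\succ r\succ r'\succ c$. The scales $(r,c)$ and $(b,r')$ show that the given scales are affinely related on $[c,r]$ and on $[r',b]$. These intervals overlap, so the two affine relations coincide. □

**Lemma 7.** Suppose all lotteries in some cell are indifferent, and let $r$ be one of them. There is a strictly increasing function $v$ on all levels, with $v(r)=0$, that agrees with every scale on the levels weakly above $r$, and also on the levels weakly below $r$.

*Proof.* The scales $(p,r)$ have nested intervals, which cover all levels above $r$. They vanish at $r$ and agree by Lemma 5. Fix one of them, if there is any, and multiply each of the others by the positive constant that makes it coincide with the fixed one on their overlap. Any two rescaled functions then coincide on more than one level, and hence wherever both are defined. They define $v$ above $r$. Define $v$ below $r$ in the same way, using the functions $\chi_{rq}-1$.

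A scale with endpoint $r$ is never crossed, because its cell has only one level. Take any scale $(p,q)$ with $p\succ r$. It agrees with $(p,r)$, and hence with $v$ weakly above $r$. The argument below $r$ is the same. □

**Lemma 8.** If all scales agree, some strictly increasing function $v$ on all levels agrees with every scale.

*Proof.* Suppose first that, for some cell $K$, all local lotteries outside $K$ are indifferent. Let $r$ be one of them. Every scale has an endpoint at the level of $r$, so the function in Lemma 7 works.

Now suppose there is no such cell. Call an interval $J$ *spanned* if $J=J_1\cup J_2$, where $J_1$ and $J_2$ are the intervals of two overlapping, possibly equal, scales.

Every finite set of levels lies in a spanned interval. To see this, enclose it in $[q,p]$, with $p\succ q$ local. If $p$ and $q$ lie in different cells, we are done. If they lie in the same cell, choose local lotteries $r\succ r'$ outside it. If $r\succ p$, use $(r,q)$. If $q\succ r'$, use $(p,r')$. Otherwise use both of these scales, which overlap on $[r',r]$.

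On a spanned interval $J$, there is a strictly increasing $v_J$ that agrees with the two defining scales, and it is unique up to positive affine transformations. It also agrees with any other scale, say with interval $I$. This is clear if $I\cap J$ lies in $J_1$ or in $J_2$. If not, $I$ contains $J_1\cap J_2$, so the affine relations on $I\cap J_1$ and on $I\cap J_2$ coincide.

Fix two distinct levels, consider the spanned intervals that contain both, and normalize each $v_J$ to be $0$ at the lower level and $1$ at the higher. By uniqueness, $v_{J'}$ extends $v_J$ whenever $J\subset J'$. Any two of these intervals lie in a third, and together they cover all levels. So the functions $v_J$ define the required $v$. □

**Parts (2) and (3).** An additive representation is affine on the segment between any two aligned lotteries. This gives Axioms 4 and 5.

Conversely, assume Axioms 1, 2 and 4, and assume either that Axiom 5 holds or that $\mathcal D$ is not critical. If $|\mathcal D|\ge2$, Lemmas 5, 6 and 8 give a strictly increasing $v$ that agrees with all scales. By (3), it is a representation additive over $\mathcal D$. This proves part (3). It also proves part (2), since Axiom 5 is vacuous when $|\mathcal D|=1$.

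**Part (1).** Suppose $\succeq$ has a pure risk representation. By Theorem 2, it has one with domains $\mathcal D_{\bowtie}$. Axioms 1 and 3 are immediate, and Axioms 4 and 5 follow from additivity. Along a segment, the certainty equivalent in each domain is bounded, and it is continuous wherever that domain has positive probability. So the representation is continuous along segments, which gives Axiom 2.

Conversely, assume the axioms. By the mixture space theorem, $\succeq$ has an affine representation $w_D$ on each $\Delta D$. If there is one cell, we are done. Otherwise part (3) gives an additive representation $V$, and $w_D=\phi_D\circ V$ on $\Delta D$ for some strictly increasing $\phi_D$.

The range of $V$ is an interval by Lemma 1(2). By solvability, so is $V(\Delta D)$. Thus $\phi_D$ is an increasing bijection between the intervals $V(\Delta D)$ and $w_D(\Delta D)$, and is continuous. Hence $V$ is a pure risk representation. □

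## E Proof of Proposition 2

**Part (1).** Checking signs gives

$$V_\theta=\xi+\eta\qquad\text{if }\xi\ge0\text{ or }\eta\le0,\tag{4}$$

$$\kappa_\theta(V_\theta)=\kappa_\theta(\xi)+\kappa_\theta(\eta)\qquad\text{if }\xi\le0\text{ or }\eta\ge0.\tag{5}$$

Both right-hand sides are additive over $\mathcal D$, because $\kappa_\theta$ is positively homogeneous. They are therefore affine between aligned lotteries.

Fix the common lottery $r$ in Axiom 4. If $\xi(r)>0$ or $\eta(r)<0$, then (4) applies to every lottery aligned with $r$, including the mixtures in the axiom. If $\xi(r)<0$ or $\eta(r)>0$, then (5) does. If $\xi(r)=\eta(r)=0$, then $V_\theta(m\alpha r)=\alpha V_\theta(m)$ for every $m$ aligned with $r$. Axiom 4 follows in each case.

**Part (2).** Let $r$ be a local lottery in a third cell, and take $v$ from Lemma 7. A scale agrees with $v$ unless its interval has the level of $r$ in its interior. Such a scale has its upper lottery in $D$ and its lower lottery in $D'$, or the reverse. Call these the first and second types.

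Each scale of either type equals $g\circ v$, with $g$ affine off $0$. Two scales of the same type are not crossed, so they agree. They therefore have the same ratio of left to right slope at $0$. Multiply $v$ below $r$ by a positive constant so that this ratio is $1$ for the first type. Let $\theta$ be the resulting ratio for the second type. Scales of the second type now agree with $\kappa_\theta\circ v$, and all other scales agree with $v$.

Set $V(m)=\sum_{E\in\mathcal D}m(E)v(m_E)$. This function is additive and vanishes on the cells other than $D$ and $D'$. The pair $(\overline m,\underline m)$ is a scale of the second type exactly when $\xi(m)<0<\eta(m)$. In that case, (3) applied to $\kappa_\theta\circ v$ gives $\kappa_\theta(v(m))=\theta\xi(m)+\eta(m)$. Otherwise, (3) gives $v(m)=\xi(m)+\eta(m)$. So $V_\theta=v$ represents $\succeq$.

If $\theta=1$, this representation is additive, so Axiom 5 holds. Axiom 5 implies $p\frac12q'\sim p'\frac12q$. Finally, let $v(p)=s>0$ and $v(q)=-t<0$. That indifference says $\kappa_\theta(s-t)=s-\theta t$. Whether $s\ge t$ or $s<t$, this forces $\theta=1$. □
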